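\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathfrak M}
\DeclareMathOperator{\dist}{dist}

\title{On Lipschitz retracts of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B80, 46A16, 54C15, 54C65}
\keywords{Lipschitz retract, decomposable set, measure algebra, quasi-Banach space, positive definite function, Poisson process}

\begin{document}
\begin{abstract}
We prove that every nonempty closed decomposable subset of $L_1([0,1];\R^d)$ is a Lipschitz retract, with a constant that depends only on $d$. In particular there is a Lipschitz retraction of $L_1$ onto the set of characteristic functions.

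The same holds when $\R^d$ is replaced by a closed doubling subset of $L_1$. It follows that, for $0<p<1$, the space $L_p$ is isometric to a Lipschitz retract of a Banach space, and that the spaces $L_p$, $0<p\le1$, are all Lipschitz retracts of one another.

The doubling hypothesis cannot be dropped, and the retraction onto the characteristic functions cannot preserve order.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the problem of deciding which nonconvex subsets of $L_1$ are Lipschitz retracts. Two lines of work lead to it.

The first is the uniform classification of the spaces $L_p=L_p[0,1]$. Lindenstrauss \cite{Lin} and Enflo \cite{Enf} proved that no two of them are uniformly homeomorphic when $1\le p<\infty$. The range $0<p\le1$, where the metric is $d_p(f,g)=\int|f-g|^p$, is much less understood; see \cite{Wes,Alb}. Embeddings cannot separate these spaces, since each embeds isometrically into every other one (Albiac \cite{Alb}, see also \cite{AB}). Retractions are the next thing to try, and one might expect them to detect the lack of local convexity. Indeed, a Lipschitz retract of a Banach space has averages of $n$ points with Lipschitz constant $O(1/n)$ in each variable, whereas the arithmetic mean in $L_p$ has constant $n^{-p}$.

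The second is the theory of decomposable sets. A set $D$ of functions is \emph{decomposable} if $f1_S+g1_{S^c}\in D$ whenever $f,g\in D$ and $S$ is measurable \cite{HU}. Since the work of Antosiewicz and Cellina \cite{AC} and Fryszkowski \cite{Fry}, this property has served as a substitute for convexity. In particular, nonempty closed decomposable subsets of $L_1([0,1];Z)$, with $Z$ a separable Banach space, are retracts (Bressan and Colombo \cite{BC}, see also \cite{BCF}). These constructions rest on partitions of unity and give no Lipschitz bound. Some conditions for the existence of Lipschitz selections are given in \cite{Rom}. As far as we know, the Lipschitz retraction problem had not been settled even for the set of characteristic functions.

We show in Section \ref{main} that Lipschitz retractions exist for all closed decomposable sets of functions with values in $\R^d$ or, more generally, in a closed doubling subset of $L_1$ (Theorem \ref{thm}). Consequently $L_p$ is isometric to a Lipschitz retract of $L_q$ for all $0<p,q\le1$ (Corollary \ref{lp}). No invariant that passes to Lipschitz retracts can therefore distinguish these spaces. We do not decide whether they are uniformly homeomorphic. That problem is left open in Section \ref{limits}, where we also examine the hypotheses of the theorem.

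The difficulty is already visible for characteristic functions. If $\theta$ is uniform on $[0,1]$ and independent of $f,g\colon[0,1]\to[0,1]$, then the sets $\{f>\theta\}$ and $\{g>\theta\}$ are at distance $\|f-g\|_1$. But no $\theta$ is independent of all functions, so $\theta$ has to be built from $f$, and in a Lipschitz way. We do this in Section \ref{thresholds}. We discard the fine structure of $f$ and use the discarded part as a source of randomness. The amount available is measured by the positive definite function $e^{-\|\cdot\|_1}$ of Schoenberg \cite{Sch}, realized through the parity of a Poisson process. Lemma \ref{load} then distributes this randomness evenly among the points that need it.

We close the introduction by fixing notation. We write $\Omega=[0,1]$, $\Xi=[0,1]\times\R$ and $\Xi_n=[0,1]\times[-n-1,n+1]$ for $n\ge0$, all with Lebesgue measure, and we put $\Xi_{-1}=\emptyset$. The measure of a set $S$ is $|S|$. An unmarked norm is an $L_1$-norm, and sets are identified with their characteristic functions. The metric space of subsets of $\Omega\times\Xi$ of finite measure is denoted by $\M$; thus $\M\subset L_1(\Omega;L_1(\Xi))$.

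A metric space is \emph{doubling} with constant $K$ if every bounded subset can be covered by $K$ sets of at most half its diameter. A set is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$. The letter $C$ stands for constants, not always the same, that depend at most on the doubling constant of the set $N$ under consideration.

\section{Filtrations, rounding and distribution of weights}\label{tools}

This section contains four independent lemmas.

By a \emph{graded space} we mean the probability space of a countable family of independent random variables with values in standard Borel spaces, each of which is assigned a \emph{level} in $\{0,1,2,\dots\}$. We require every level to contain a variable with atomless law. We denote by $\A_n$ the $\sigma$-algebra generated by the variables of level at most $n$. Conditioning on $\A_n$ will always mean integrating out the remaining variables.

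Grouping the variables of each level shows that any two graded spaces are isomorphic by a map that preserves every $\A_n$. A countable product of graded spaces is graded.

\begin{lemma}\label{filt}
Let $\mathcal P_0,\mathcal P_1,\dots$ be countable measurable partitions of $\Omega$. Then $\Omega$ can be identified with a graded space in such a way that $\mathcal P_n\subset\A_n$ for every $n$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal P_n$ refines the $n$th dyadic partition. Suppose that $\Omega$ has been identified with $[0,1]^n\times[0,1]$, the first factor having coordinates $\omega_0,\dots,\omega_{n-1}$. After a measure preserving rearrangement of the fibres, each member of $\mathcal P_n$ meets each fibre in an interval.

Write the points of such an interval as $a+bs$ with $s\in[0,1]$, and split the binary digits of $s$ into two independent uniform variables $s',s''$. Take $\omega_n=a+bs'$, and take $s''$ as the new last coordinate. This identifies $\Omega$ with $[0,1]^{n+1}\times[0,1]$, and $\mathcal P_n$ is determined by $\omega_0,\dots,\omega_n$. The resulting variables $\omega_n$ are independent and uniform, and they generate the $\sigma$-algebra of $\Omega$.
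\end{proof}

Martingale transforms are unbounded on $L_1$. The next lemma is the substitute that we need.

\begin{lemma}\label{mart}
Let $(x_n)_{n\ge k}$ be a $[0,1]$-valued martingale on a finite measure space. Let $\phi\in C^2[0,1]$ have $\phi'=0$ outside $[\frac1{20},\frac{19}{20}]$. Then, for every finitely supported real sequence $(e_n)$,
\[
\Bigl\|\sum_{n\ge k}e_n\bigl(\phi(x_{n+1})-\phi(x_n)\bigr)\Bigr\|\le C_\phi\max_n|e_n|\int x_k(1-x_k).
\]
\end{lemma}
\begin{proof}
Assume that $|e_n|\le1$, and put $v=\int x_k(1-x_k)$ and $d_n=x_{n+1}-x_n$. Since $\int x_n^2\le\int x_n=\int x_k$, we have $\sum\|d_n\|_2^2\le v$. By Taylor's formula, the sum in the statement differs from $T=\sum e_n\phi'(x_n)d_n$ by at most $\|\phi''\|_\infty v$ in $L_1$.

By orthogonality, $\|T\|_2\le\|\phi'\|_\infty\sqrt v$. Moreover $T$ vanishes off the set where $\sup_nx_n(1-x_n)\ge\frac1{25}$. This set has measure at most $25v$, because $x_n(1-x_n)$ is a nonnegative supermartingale. Hence $\|T\|\le5\|\phi'\|_\infty v$ by the Cauchy--Schwarz inequality.
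\end{proof}

The third lemma is a version of the Whitney-type partitions of unity used in Lipschitz extension theory \cite{JLS,LN}.

\begin{lemma}\label{round}
Let $N'$ be a $\delta$-separated subset of a doubling set $N\subset L_1(\Xi)$. To each nonempty $M\subset N'$ one can attach a Borel map $\rho_M\colon L_1(\Xi)\times[0,1)\to M$ with the following properties.
\begin{enumerate}
\item $\|\rho_M(z,\theta)-z\|\le16\dist(z,M)$.
\item $\int_0^1\|\rho_M(z,\theta)-\rho_M(z',\theta)\|\,d\theta\le C\|z-z'\|$.
\item $\rho_M(z,\cdot)$ is a step function with at most $C$ jumps.
\item If $\|z\|\le R$, then $\dist(z,M)$ and $\rho_M(z,\cdot)$ depend on $M$ only through the finite set
\[M[R]=\{x\in M:\|x\|\le17(R+\dist(0,M))\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Bounded subsets of $N'$ are finite. Enumerate $N'$ in order of nondecreasing norm, and fix a linear order on $\Z\times N'$. For $k\in\Z$ let $M_k$ be the maximal $2^k$-separated subset of $M$ chosen greedily along the enumeration. Write $w(z)=\dist(z,M)$ and, for $x\in M_k$, put
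\[
\varphi_{k,x}(z)=\min\bigl\{w(z)-2^{k-1},\ 2^{k+3}-\|z-x\|\bigr\}_+ .
\]
These functions are $1$-Lipschitz. If $\varphi_{k,x}(z)>0$, then
\[2^{k-1}<w(z)\le\|z-x\|<2^{k+3}<16w(z).\]
By the doubling property this happens for at most $C$ pairs $(k,x)$. If $2^k\le w(z)<2^{k+1}$, some $x\in M_k$ has $\|z-x\|<3\cdot2^k$, and then $\varphi_{k,x}(z)\ge w(z)/2$. So for $z\notin M$ the probability vector $P(z)$ proportional to $(\varphi_{k,x}(z))$ is well defined, and
\[\|P(z)-P(z')\|_{\ell_1}\le C\|z-z'\|/w(z)\qquad(z,z'\notin M).\]

Cut $[0,1)$ into consecutive intervals of lengths $P_{k,x}(z)$, in the fixed order, and let $\rho_M(z,\theta)=x$ on the interval indexed by $(k,x)$. For $z\in M$ let $\rho_M(z,\theta)=z$. Then (1) and (3) hold. So does (4), since membership of $x$ in $M_k$ depends only on the points of $M$ of norm at most $\|x\|$.

For (2), suppose that $w(z)\ge w(z')$. If $w(z')=0$, then (2) follows from (1). Otherwise there are at most $C$ endpoints to compare, and each moves by at most $\|P(z)-P(z')\|_{\ell_1}$. So the two maps differ on a set of $\theta$ of measure at most $C\|z-z'\|/w(z)$. On that set they differ by at most $\|z-z'\|+32w(z)$, by (1).
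\end{proof}

The last lemma splits a weight $w$ into disjoint pieces, and assigns to each piece a coordinate, so that together the pieces see a nearly uniform distribution. It is essential that the splitting be Lipschitz in $w$.

\begin{lemma}\label{load}
Let $Y$ be a standard probability space and let $\delta>0$. Consider the product $\prod_{j\ge1}(Y\times[0,1])$, with coordinates $(y_j,t_j)$. To each integrable $w\ge0$ on this product one can attach disjointly supported functions $w_j\ge0$, $j\ge1$, with sum $w$, such that:
\begin{enumerate}
\item $\sum_j\|w_j-w'_j\|\le7\|w-w'\|$.
\item $\sum_j\int w_j\,F(y_j)\le(\delta+2\|w\|)\int_YF$ for every measurable $F\ge0$ on $Y$.
\item If $\mathcal Y$ is a sub-$\sigma$-algebra on $Y$ and $w$ is measurable for $\bigotimes_j(\mathcal Y\otimes\mathrm{Borel})$, then so is every $w_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\B_j$ be generated by the first $j$ pairs of coordinates. Put $h_0=0$ and $h_j=2^{j-1}\delta$ for $j\ge1$. Suppose first that $w$ is $\B_n$-measurable and $w\le h_n$. Set $u_n=w$ and, for $j=n,\dots,1$,
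\begin{gather*}
v_{j-1}=\E[u_j\mid\B_{j-1}],\qquad u_{j-1}=\min(v_{j-1},h_{j-1}),\qquad \alpha_{j-1}=1-\frac{u_{j-1}}{v_{j-1}},\\
S_j=\Bigl\{\int_0^{t_j}u_j\,dt<\alpha_{j-1}\int_0^1u_j\,dt\Bigr\}.
\end{gather*}
Here $\alpha_{j-1}=0$ where $v_{j-1}=0$, and the integrals are taken in the variable $t_j$. Thus $S_j\in\B_j$, its $t_j$-sections are initial intervals, and
\begin{equation}\label{fraction}
\int_0^1u_j1_{S_j}\,dt_j=\alpha_{j-1}\int_0^1u_j\,dt_j .
\end{equation}
In particular $\E[u_j1_{S_j^c}\mid\B_{j-1}]=u_{j-1}$. By downward induction,
\begin{equation}\label{residual}
\E\Bigl[w\prod_{l>j}1_{S_l^c}\Bigm|\B_j\Bigr]=u_j .
\end{equation}
Let $w_j=w1_{S_j}\prod_{l>j}1_{S_l^c}$ for $j\le n$, and $w_j=0$ for $j>n$. Since $u_0=0$, these functions add up to $w$. They do not change if $n$ is increased.

By \eqref{fraction} and \eqref{residual},
\[\int w_jF(y_j)=\int\alpha_{j-1}u_jF(y_j)\le h_j\int\alpha_{j-1}\int_YF .\]
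For $j=1$ this is at most $\delta\int_YF$. For $j\ge2$ we have $h_j\le2v_{j-1}$ wherever $\alpha_{j-1}>0$, so $h_j\int\alpha_{j-1}\le2\int\alpha_{j-1}v_{j-1}=2\|w_j\|$. This gives (2).

Let $w'$ be a second function of the same kind, with the same $n$. If $w$ and $w'$ assign a point to different pieces, and $j$ is the larger of the two indices, then the point lies in $S_j\triangle S_j'$ and in no $S_l\cup S_l'$ with $l>j$. So \eqref{residual} gives
\[
\sum_j\|w_j-w_j'\|\le\|w-w'\|+2\sum_j\int\kappa_j,\quad
\kappa_j=\E\bigl[\min(u_j,u_j')1_{S_j\triangle S_j'}\bigm|\B_{j-1}\bigr].
\]
Put $e=\E[\,|u_j-u_j'|\mid\B_{j-1}]$. We claim that
\begin{equation}\label{telescope}
\kappa_j\le3\bigl(e-|u_{j-1}-u'_{j-1}|\bigr).
\end{equation}
Fix the first $j-1$ pairs of coordinates, and drop the index $j-1$ from $v,v',h,\alpha,\alpha'$. Note that $|v-v'|\le e$. If $v'\le h$, then the section of $S_j'$ is empty, and
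\[\kappa_j\le(v-h)_+=|v-v'|-|u_{j-1}-u'_{j-1}|.\]
The case $v\le h$ is symmetric.

Now let $v,v'>h$, so that $u_{j-1}=u_{j-1}'=h$. For fixed $y_j$, the sets $S_j$ and $S_j'$ are initial intervals. By \eqref{fraction}, the integral of $u_j$ between their endpoints is at most
\[2\int_0^1|u_j-u_j'|\,dt_j+|\alpha-\alpha'|\int_0^1u_j\,dt_j .\]
Integrating in $y_j$, we get $\kappa_j\le2e+|\alpha-\alpha'|v=2e+h|v-v'|/v'\le3e$. This proves \eqref{telescope}.

The integrals of the right sides of \eqref{telescope} telescope to $3\|w-w'\|$, and (1) follows.

The functions considered so far are dense in the positive cone of $L_1$. By (1), the map $w\mapsto(w_j)$ extends by continuity. Disjointness, the sum, (1), and (2) for bounded $F$ pass to the limit, and (2) follows in general by monotone convergence. For (3), approximate $w$ by $\E[\min(w,h_n)\mid\B_n]$. This operation and all those above preserve measurability for the product $\sigma$-algebra in question.
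\end{proof}

\section{Random thresholds built from a set}\label{thresholds}

Throughout this section $\delta>0$ is fixed and $\Omega$ is identified with a graded space. To each $A\in\M$ we attach an approximation $z_A$ that is measurable at some finite level. We also attach a random variable $\theta_A$ whose law, conditionally on that level, still has a bounded density.

Let $a_n(\cdot,\xi)=\E[1_A(\cdot,\xi)\mid\A_n]$ and
\[
V_n(A)=\int_{\Omega\times\Xi_n}a_n(1-a_n)+|A\setminus(\Omega\times\Xi_n)|\qquad(n\ge0).
\]
Each $V_n$ is a $1$-Lipschitz function on $\M$. The sequence $V_n(A)$ is nonincreasing, by Jensen's inequality and $a_n(1-a_n)\le a_n$. It tends to $0$, since $\int a_n(1-a_n)=\frac12\|a_n-1_A\|$. We put
\[J(A)=\min\{n\ge0:V_n(A)\le\delta/2\}.\]

Let $c(t)$ be $1$ on $[0,1]$, $2-t$ on $[1,2]$ and $0$ on $[2,\infty)$. For $\eta>0$ define
\[c_n^\eta(A)=c(V_n(A)/\eta),\qquad c_{-1}^\eta(A)=0,\qquad\lambda_n^\eta(A)=c_n^\eta(A)-c_{n-1}^\eta(A).\]
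Then $(\lambda^\eta_n(A))_{n\ge0}$ is a finitely supported probability vector, and
\begin{equation}\label{support}
\lambda_n^\eta(A)>0\ \Longrightarrow\ V_n(A)<2\eta,\ \text{ and either } n=0 \text{ or } V_{n-1}(A)>\eta .
\end{equation}
Let $A,B\in\M$ and $e_n=c_n^\eta(A)-c_n^\eta(B)$. For any sequence of vectors $(g_n)$, summation by parts gives
\begin{equation}\label{abel}
\sum_n\bigl(\lambda_n^\eta(A)-\lambda_n^\eta(B)\bigr)g_n=-\sum_ne_n(g_{n+1}-g_n),\qquad |e_n|\le\frac{\|A-B\|}{\eta}.
\end{equation}

Fix a $C^2$ function $\phi\colon[0,1]\to[0,1]$ that is $0$ on $[0,\frac14]$ and $1$ on $[\frac34,1]$. Define
\[g_n^A=1_{\Omega\times\Xi_n}\,\phi(a_n),\qquad z_A=\sum_n\lambda_n^\delta(A)\,g_n^A .\]

\begin{lemma}\label{smooth}
We have $\|z_A-A\|\le16\delta$. If $\|A-B\|\le\delta/2$ and $J=J(A)$, then
\[\|z_A-z_B\|\le C\|A-B\|.\]
Moreover, $z_A$ and $z_B$ are then $\A_J$-measurable as maps $\Omega\to L_1(\Xi)$, and their values have norm at most $|\Xi_J|$.
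\end{lemma}
\begin{proof}
Since $t(1-\phi(t))+(1-t)\phi(t)\le8t(1-t)$, we have $\|g_n^A-A\|\le8V_n(A)$. The first assertion follows from \eqref{support}. The last one holds because $V_J(A)$ and $V_J(B)$ are at most $\delta$, so that only the terms with $n\le J$ occur.

For the Lipschitz estimate, note that $\|g_n^A-g_n^B\|\le C\|A-B\|$ for every $n$. It therefore suffices to bound \eqref{abel} with $\eta=\delta$ and $g_n=g_n^A$. Let $k$ be the first index with $e_k\ne0$. One of $V_k(A)$, $V_k(B)$ is less than $2\delta$, so $V_k(A)\le3\delta$.

On $\Omega\times\Xi_k$ we apply Lemma \ref{mart} from time $k$. On $\Omega\times(\Xi_l\setminus\Xi_{l-1})$, $l>k$, the sum consists of one term $e_{l-1}\phi(a_l)$, where $\phi(a_l)\le4a_l$, and of a sum to which Lemma \ref{mart} applies from time $l$. The integral of $a_l$ over this set is the measure of its intersection with $A$. Adding up, the norm of \eqref{abel} is at most $C\max|e_n|\,V_k(A)\le C\|A-B\|$.
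\end{proof}

We next turn the part of $A$ that has been discarded into a random sign.

\begin{lemma}\label{sign}
There are a graded space $Y_0$ and functions $\chi_A\colon Y_0\to\{-1,1\}$, $A\in\M$, such that
\[\Pb(\chi_A\ne\chi_B)\le\|A-B\|/\delta,\]
and the martingale $m_n^A=\E[\chi_A\mid\A_n]$ satisfies
\[m_0^A=0,\qquad\E(m^A_{n+1})^2=e^{-4V_n(A)/\delta}\quad(n\ge0).\]
\end{lemma}
\begin{proof}
The space $Y_0$ carries the following independent variables. There are an unused uniform variable of level $0$ and a fair sign $\epsilon$ of level $1$. For each $l\ge0$ there are a Poisson variable $K_l$ with mean $|\Xi_l\setminus\Xi_{l-1}|/\delta$ and uniform points $\xi^{l,i}\in\Xi_l\setminus\Xi_{l-1}$, $i\ge1$, all of level $l+1$. Finally there are random points $\omega^{l,i}$ of $\Omega$. A coordinate of $\omega^{l,i}$ that has level $m$ in $\Omega$ is given level $\max(l,m)+1$ in $Y_0$.

The points $(\omega^{l,i},\xi^{l,i})$ with $i\le K_l$ form a Poisson process $\Pi$ on $\Omega\times\Xi$ with intensity $1/\delta$. We use the standard formula \cite{Kin}
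\[\E\prod_{x\in\Pi}(1-g(x))=\exp\Bigl(-\frac1\delta\int g\Bigr)\qquad(g\in L_1,\ 0\le g\le2).\]

Put $\chi_A=\epsilon\,(-1)^{\#(\Pi\cap A)}$. If $\chi_A\ne\chi_B$, then $\Pi$ meets $A\triangle B$, which proves the first estimate. The factor $\epsilon$ gives $m_0^A=0$. For $n\ge0$,
\[
m_{n+1}^A=\epsilon\,e^{-2|A\setminus(\Omega\times\Xi_n)|/\delta}\prod_{x\in\Pi\cap(\Omega\times\Xi_n)}(1-2a_n(x)).
\]
Now square, and use $(1-2a_n)^2=1-4a_n(1-a_n)$.
\end{proof}

So $\chi_A$ is undetermined, on average, at level $J(A)$. We need randomness on every fibre of that level, and not only on average. To obtain it we use rejection sampling with shared samples, a device familiar from \cite{KT}.

\begin{lemma}\label{theta}
There are a graded space $Y$ and random variables $\theta_A\colon Y\to[0,1)$, $A\in\M$, with the following properties, where $J=J(A)$.
\begin{enumerate}
\item Almost surely, the conditional law of $\theta_A$ given $\A_J$ has density at most $e^9$.
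\item For each $B\in\M$ there is an $\A_J$-measurable $F\ge0$ on $Y$, with $\int F\le C\|A-B\|/\delta$, such that almost surely, for all $t$,
\[\Pb\bigl(\theta_A\neq\theta_B,\ \min(\theta_A,\theta_B)\le t\le\max(\theta_A,\theta_B)\bigm|\A_J\bigr)\le F.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a $C^2$ function $\psi\colon[-1,1]\to[0,1]$ that is $1$ for $|t|\le0.8$ and $0$ for $|t|\ge0.9$. On $Y_0$ put
\[\gamma_A=\sum_n\lambda_n^{\delta/4}(A)\,\psi(m_n^A).\]
By \eqref{support} and Lemma \ref{sign}, every index $n$ that occurs in this sum satisfies $n\ge J$ and $\E(m_n^A)^2\le e^{-1}$. Chebyshev's inequality gives $\E\psi(m_n^A)\ge1-e^{-1}/0.64$, and hence $\E\gamma_A\ge\frac25$.

Apply \eqref{abel}, and Lemma \ref{mart} to the martingale $(1+m_n^A)/2$. Since also $\|m_n^A-m_n^B\|\le2\|A-B\|/\delta$, we obtain
\[\|\gamma_A-\gamma_B\|\le C\|A-B\|/\delta .\]

Take independent copies $(x_i,s_i)$, $i\ge1$, of a pair $(x,s)\in Y_0\times[0,1]$, where $s$ is uniform, independent of $x$, and of level $0$. Say that $A$ \emph{accepts} $i$ if $s_i<\gamma_A(x_i)$. Let $b_A=\chi_A(x_i)$, where $i$ is the first index accepted by $A$. Looking at the first index accepted by at least one of $A$ and $B$, we find
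\begin{equation}\label{bit1}
\Pb(b_A\ne b_B)\le\tfrac52\bigl(\|\gamma_A-\gamma_B\|+\Pb(\chi_A\ne\chi_B)\bigr)\le C\|A-B\|/\delta .
\end{equation}

The event $Q=\{s<\gamma_A(x)\}$ is the disjoint union of the events
\[
Q_n=\Bigl\{\sum_{l<n}\lambda_l^{\delta/4}(A)\psi(m_l^A)\le s<\sum_{l\le n}\lambda_l^{\delta/4}(A)\psi(m_l^A)\Bigr\},\qquad n\ge J .
\]
We have $Q_n\in\A_n$, and $|m_n^A|\le0.9$ on $Q_n$. Therefore
\[\bigl|\E[\chi_A1_Q\mid\A_J]\bigr|\le\sum_{n\ge J}\E\bigl[|m_n^A|1_{Q_n}\bigm|\A_J\bigr]\le0.9\,\Pb(Q\mid\A_J).\]
Given $\A_J$ the copies are still independent. If $q_i$ is the conditional probability that $A$ accepts $i$, it follows that
\begin{equation}\label{bit2}
\bigl|\E[b_A\mid\A_J]\bigr|\le0.9\sum_iq_i\prod_{l<i}(1-q_l)\le0.9 .
\end{equation}

Let $Y$ be a countable product of copies of the space on which the $b_A$ are defined. For $k\ge1$ let $\beta_k^A$ be the product of $k$ copies of $b_A$. We use disjoint sets of factors for different $k$, and the same factors for all $A$. Put
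\[\theta_A=\sum_{k\ge1}2^{-k}\,\frac{1+\beta_k^A}{2}.\]
Given $\A_J$, the pairs $(\beta_k^A,\beta_k^B)$, $k\geq1$, are independent, and $|\E[\beta_k^A\mid\A_J]|\le0.9^k$ by \eqref{bit2}. So any prescribed values of $\beta_1^A,\dots,\beta_k^A$ have conditional probability at most $2^{-k}\prod_l(1+0.9^l)\le e^92^{-k}$. This proves (1), and shows that $\theta_A<1$ almost surely.

Suppose that the event in (2) occurs, and let $k$ be the first index with $\beta_k^A\ne\beta_k^B$. Then $t$ lies in the closed dyadic interval of length $2^{1-k}$ determined by $\beta_1^A,\dots,\beta_{k-1}^A$. At most two intervals of this kind contain $t$. By conditional independence we may take
\[F=4e^9\sum_k2^{-k}\,\Pb(\beta_k^A\ne\beta_k^B\mid\A_J).\]
By \eqref{bit1}, $\int F\le C\sum_kk2^{-k}\|A-B\|/\delta$.
\end{proof}

\section{Decomposable sets and the spaces $L_p$}\label{main}

We first construct approximate retractions, one for each scale.

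\begin{proposition}\label{scale}
Let $N\subset L_1(\Xi)$ be a closed doubling set of characteristic functions, and let $D\subset L_1(\Omega;N)\subset\M$ be nonempty, closed and decomposable. For every $\delta>0$ there is a $C$-Lipschitz map
\[r_\delta\colon\{A\in\M:\dist(A,D)\le\delta\}\to D\]
such that $\|r_\delta(A)-A\|\le C\delta$.
\end{proposition}
\begin{proof}
Let $(f_i)$ be a dense sequence in $D$, and let $N'$ be a maximal $\delta$-separated subset of $N$. Put
\[M_\omega=\{x\in N':\|x-f_i(\omega)\|<2\delta\text{ for some }i\}.\]
For $x\in M_\omega$ let $P_\omega(x)=f_i(\omega)$, with $i$ the least such index. The map $P_\omega$ moves points by less than $2\delta$. Since $M_\omega$ is $\delta$-separated, $P_\omega$ is $5$-Lipschitz. If $f\in D$, then $f(\omega)$ is almost surely in the closure of $\{f_i(\omega)\}$, and so $\dist(f(\omega),M_\omega)\le\delta$.

Write $\rho_\omega$ for the map $\rho_{M_\omega}$ of Lemma \ref{round}. Let $\mathcal P_n$ be the countable partition of $\Omega$ according to the value of the finite set $M_\omega[\,|\Xi_n|\,]$. Use Lemma \ref{filt} to grade $\Omega$ so that $\mathcal P_n\subset\A_n$. Section \ref{thresholds} then provides $z_A$, $Y$ and $\theta_A$.

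The product $\prod_{j\ge1}(Y\times[0,1])$, with every $t_j$ at level $0$, is a graded space. We identify $\Omega$ with it, preserving the $\sigma$-algebras $\A_n$. For $\dist(A,D)\le\delta$ put
\[w_A(\omega)=\dist(z_A(\omega),M_\omega).\]
By Lemma \ref{smooth}, $\|w_A\|\le18\delta$. Let $(w_{A,j})$ be the splitting of $w_A$ given by Lemma \ref{load}. Define $\tau_A=j$ where $w_{A,j}>0$, and $\tau_A=1$ where $w_A=0$. Finally, set
\[
s_A(\omega)=\rho_\omega\bigl(z_A(\omega),\theta_A(y_{\tau_A(\omega)})\bigr),\qquad r_\delta(A)(\omega)=P_\omega(s_A(\omega)).
\]

Lemmas \ref{round}(1) and \ref{smooth} give $\|r_\delta(A)-A\|\le C\delta$. The function $r_\delta(A)$ is integrable, and it agrees with some $f_i$ on each member of a countable partition. Hence it belongs to $D$.

It remains to prove that $\|s_A-s_B\|\le C\Delta$, where $\Delta=\|A-B\|$. This is clear if $\Delta>\delta/2$, so assume that $\Delta\le\delta/2$, and let $J=J(A)$. By Lemmas \ref{smooth}, \ref{round}(4) and \ref{load}(3), the following are $\A_J$-measurable functions of $\omega$:
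\[z_A,\quad z_B,\quad w_A,\quad w_B,\quad\tau_A,\quad\tau_B,\quad\rho_\omega(z_A(\omega),\cdot),\quad\rho_\omega(z_B(\omega),\cdot).\]

On the set $\{\tau_A\ne\tau_B\}$ we have $w_A+w_B=\sum_j|w_{A,j}-w_{B,j}|$ and
\[\|s_A(\omega)-s_B(\omega)\|\le\|z_A(\omega)-z_B(\omega)\|+16(w_A+w_B)(\omega).\]
Since $\|w_A-w_B\|\le\|z_A-z_B\|\le C\Delta$, Lemma \ref{load}(1) shows that this set contributes at most $C\Delta$.

On the set $\{\tau_A=\tau_B=j\}$, which belongs to $\A_J$, we bound $\|s_A(\omega)-s_B(\omega)\|$ by the sum of
\begin{align*}
\mathrm I&=\|\rho_\omega(z_A(\omega),\theta_A(y_j))-\rho_\omega(z_B(\omega),\theta_A(y_j))\|,\\
\mathrm{II}&=\|\rho_\omega(z_B(\omega),\theta_A(y_j))-\rho_\omega(z_B(\omega),\theta_B(y_j))\|.
\end{align*}
By Lemmas \ref{theta}(1) and \ref{round}(2),
\[\E[\mathrm I\mid\A_J]\le C\|z_A(\omega)-z_B(\omega)\|.\]
So the terms $\mathrm I$ contribute at most $C\Delta$ in all.

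The term $\mathrm{II}$ is at most $32w_B$. It vanishes unless $\theta_A(y_j)\ne\theta_B(y_j)$ and one of the at most $C$ jumps of $\rho_\omega(z_B(\omega),\cdot)$ lies between these two numbers. With $F$ as in Lemma \ref{theta}(2), we get
\[\E[\mathrm{II}\mid\A_J]\le C\,w_B\,F(y_j).\]
By Lemma \ref{load}(2), the terms $\mathrm{II}$ contribute at most
\[C\sum_j\int w_{B,j}F(y_j)\le C\delta\int F\le C\Delta .\qedhere\]
\end{proof}

\begin{theorem}\label{thm}
Let $N$ be a closed doubling subset of $L_1$. Every nonempty closed decomposable subset $D$ of $L_1(\Omega;N)$ is a Lipschitz retract of $L_1(\Omega;L_1)$. The Lipschitz constant depends only on the doubling constant of $N$.
\end{theorem}
\begin{proof}
For $x\in L_1$ let
\[\iota(x)=\{(s,t)\in\Xi:0<t<x(s)\text{ or }x(s)<t<0\}.\]
Then $\|\iota(x)-\iota(x')\|=\|x-x'\|$. Applied pointwise, $\iota$ embeds $L_1(\Omega;L_1)$ isometrically in $\M$ and preserves decomposability. So we may assume that $N$ and $D$ are as in Proposition \ref{scale}, and it suffices to retract $\M$ onto $D$.

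For $f,g\in\M$ and $t\in[0,1]$, put $u(\omega)=\|f(\omega)-g(\omega)\|$ and choose $s$ with $\int_0^su=t\|u\|$. Let $H(f,g,t)$ be equal to $g$ on $[0,s]$ and to $f$ on $(s,1]$. It does not depend on the choice of $s$. The path $H(f,g,\cdot)$ is a geodesic from $f$ to $g$, and it stays in $D$ if $f,g\in D$.

For a second triple $(f',g',t')$, the integral of $u$ between $s$ and $s'$ is at most $2\|u-u'\|+|t-t'|\|u\|$. Hence
\begin{equation}\label{homotopy}
\|H(f,g,t)-H(f',g',t')\|\le3\|f-f'\|+3\|g-g'\|+|t-t'|\,\|f-g\|.
\end{equation}

Write $d(A)=\dist(A,D)$. Put $r(A)=A$ if $d(A)=0$. On the layer $\{2^{k-1}\le d\le2^k\}$, $k\in\Z$, put
\[r(A)=H\bigl(r_{2^k}(A),\,r_{2^{k+1}}(A),\,2^{1-k}d(A)-1\bigr).\]
These definitions agree where two layers meet. By Proposition \ref{scale} and \eqref{homotopy}, $r$ is $C$-Lipschitz on each layer, and $\|r(A)-A\|\le Cd(A)$.

Let $d(B)\le d(A)$. If $\|A-B\|\ge d(A)/2$, the last inequality gives $\|r(A)-r(B)\|\le C\|A-B\|$. Otherwise $d(B)>d(A)/2$, so $A$ and $B$ lie in one layer or in two adjacent layers. In the second case a geodesic from $A$ to $B$ contains a point common to both layers. The same estimate follows in either case.
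\end{proof}

Taking for $N$ a copy of $\ell_1^d$ in $L_1$, we obtain the Lipschitz form of the theorem of Bressan and Colombo.

\begin{corollary}\label{dec}
Every nonempty closed decomposable subset of $L_1(\Omega;\R^d)$ is a Lipschitz retract of $L_1(\Omega;\R^d)$, with a constant that depends only on $d$. In particular, the characteristic functions and the integer-valued functions form Lipschitz retracts of $L_1$.
\end{corollary}

\begin{corollary}\label{lp}
For all $0<p,q\le1$, the space $(L_p,d_p)$ is isometric to a Lipschitz retract of $(L_q,d_q)$.
\end{corollary}
\begin{proof}
It is enough to treat the cases $p<q=1$ and $q<p=1$, and then to compose.

Let $p<1$. Give the set of intervals $[a,a+\ell]\subset\R$ the measure $\ell^{p-2}\,da\,d\ell$. The intervals that contain exactly one of two points $s,t$ have measure
\[2\int_0^\infty\min(\ell,|s-t|)\,\ell^{p-2}\,d\ell=c_p|s-t|^p .\]
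Send $t$ to the set of intervals that contain exactly one of $0$ and $t$. After normalization, this is the classical isometry of $(\R,|s-t|^p)$ onto a subset $N$ of $L_1$. The set $N$ is closed and doubling, and $(L_p,d_p)$ is isometric to $L_1(\Omega;N)$. Theorem \ref{thm} applies, and $L_1(\Omega;L_1)$ is isometric to $L_1$.

Let $q<1$. The map that sends $x\in L_1$ to the function $\operatorname{sgn}(t)1_{\iota(x)}(s,t)$ is an isometry into $L_q(\Xi)$, which is isometric to $L_q$. To obtain a left inverse, truncate the values to $[-1,1]$ and integrate in $t$. This map is $2$-Lipschitz, since $\min(2,|a|)\le2|a|^q$.
\end{proof}

Thus a quasi-Banach space with trivial dual can be a Lipschitz retract of a Banach space. It also follows that, up to constants, the spaces $(L_p,d_p)$, $0<p\le1$, behave in the same way as targets in every Lipschitz extension problem. Finally, averaging in $L_1$ and retracting produces the averages mentioned in the introduction.

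\begin{corollary}
For $0<p<1$ there are a constant $C_p$ and symmetric maps $b_n\colon(L_p)^n\to L_p$, $n\ge1$, such that $b_n(f,\dots,f)=f$ and
\[d_p\bigl(b_n(f_1,\dots,f_n),b_n(g_1,\dots,g_n)\bigr)\le\frac{C_p}{n}\sum_{i=1}^nd_p(f_i,g_i).\]
\end{corollary}

\section{How far the retraction theorem extends}\label{limits}

Theorem \ref{thm} is special to the exponent $1$. In $L_q$, $q>1$, the distance between two characteristic functions is $|S\triangle S'|^{1/q}$. So every Lipschitz curve of characteristic functions is constant, and they do not form a Lipschitz retract.

Some restriction on the set of values is needed too, although none is needed for continuous retractions.

\begin{proposition}
Let $Z$ be the closed span of the Rademacher functions in $L_1$. The closed decomposable set $L_1(\Omega;Z)$ is not a Lipschitz retract of $L_1(\Omega;L_1)$.
\end{proposition}
\begin{proof}
Restricting such a retraction to the constant functions, and integrating over $\Omega$, we would get a Lipschitz retraction of $L_1$ onto $Z$. By a theorem of Lindenstrauss (\cite{Lin}, see \cite[Chapter 7]{BL}), a reflexive subspace of a Banach space that is a Lipschitz retract is complemented. But $Z$ is isomorphic to $\ell_2$, and the Dunford--Pettis property prevents it from being complemented in $L_1$.
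\end{proof}

Our construction ignores the values of a function on a small set, even where they are already admissible. This cannot be avoided.

\begin{proposition}
There is no Lipschitz map $r$ from $L_1$ to the measurable subsets of $[0,1]$ such that $r(0)=\emptyset$ and $\{f=1\}\subset r(f)$ for every $f$ with $0\le f\le1$. In particular, no Lipschitz retraction onto the characteristic functions preserves order.
\end{proposition}
\begin{proof}
Suppose that $r$ is such a map, with constant $L$, and take an integer $n>L$. Let $f_0=0$ and $S_0=[0,1]$, and define
\[f_{k+1}=f_k+\tfrac1n1_{S_k},\qquad S_{k+1}=S_k\setminus r(f_{k+1}).\]
The set $S_k$ is disjoint from $r(f_k)$. Hence
\[|S_k\setminus S_{k+1}|\le\|r(f_{k+1})-r(f_k)\|\le\tfrac Ln|S_k|,\]
and so $|S_n|>0$. But $0\le f_n\le1$, $f_n=1$ on $S_n$, and $S_n$ is disjoint from $r(f_n)$. This is a contradiction.
\end{proof}

Our retractions do not by themselves split $L_1$ as a product with $L_p$ as a factor, and this is what separates Corollary \ref{lp} from a classification. We end with that problem, and with the simplest splitting that we have not been able to obtain.

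\begin{question}
Are the spaces $L_p$, $0<p\le1$, uniformly homeomorphic to one another?
\end{question}

\begin{question}
Does the quotient homomorphism $L_1(\Omega;\R)\to L_1(\Omega;\R/\Z)$ have a Lipschitz right inverse?
\end{question}

\end{document}
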